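# Invariants of a simple subgroup in all large representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppänen and Tsanov proved that, apart from low-rank factors, a principal $SL_2$ in a semisimple group $G$ has invariants in $V_{k\lambda}$ for every dominant weight $\lambda$ and some unspecified $k$. We show that $k=4$ always works and is optimal. We also show that $k=1$ works for large $\lambda$, uniformly in $G$, and for every simple subgroup. Precisely, fix a simple group $H$ and an irreducible $H$-module $E$. For every sufficiently large embedding of $H$ in a classical group, every irreducible representation of sufficiently large degree contains $E$, unless the centre of $H$ forbids it. Both thresholds depend only on $H$ and $E$. This yields a saturation factor depending only on the subgroup.

## 1. Introduction

Semisimple groups are complex, connected and simply connected. "Simple" refers to the Lie algebra. We write $V_\lambda$ for the irreducible $G$-module of highest weight $\lambda$.

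### Previous results

Let $S=SL_2\to G$ be principal, and suppose every simple factor of $G$ has at least five positive roots. Theorem B of Seppänen–Tsanov [ST1] describes the GIT quotients of $G/B$ by $S$. Its invariant-theoretic conclusion, in parts (ii) and (v), is the case $H=S$ of

$$\text{for every dominant }\lambda\text{ there is }k\ge1\text{ with }V_{k\lambda}^H\neq0.\tag{A}$$

The underlying cone was also computed by Berenstein–Sjamaar [BS]. The Mori-theoretic part of Theorem B was extended in [ST2] to semisimple subgroups having a chamber with no unstable divisor.

Tsanov–Staneva [TS] proved (A) for all $SL_2$-subgroups of groups without $A_1$ factors. They also proved it for reductive $H$ sufficiently small relative to $G$, with an extra self-duality assumption in type A. In these works $k$ is unspecified and may depend on $G$ and on the embedding.

Explicit saturation factors are known for particular families, notably diagonal embeddings [KT, KM]. For the principal $SL_2\subset SL_n$, the irreducible summands of $V_{k\omega_1}$ and $V_{\omega_j}$ are governed by the strict unimodality theorem of Pak–Panova [PP]. For arbitrary $\lambda$ and $n\ge3$, Lhou–Willenbring [LW], sharpening [WZ], show that $V_\lambda$ has a summand of dimension at most $n$. For odd $n$, the Cartan–Helgason theorem gives $k=2$ in (A).

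### New results

A *classical group* is $G=SL(V)$, $Sp(V)$ or $Spin(V)$, with $n=\dim V\ge5$. Fix a Borel subgroup. For a fundamental weight $\omega$, put $\epsilon_\omega=\frac12$ if $\omega$ is a spin or half-spin weight, and $\epsilon_\omega=1$ otherwise.

Then $\omega/\epsilon_\omega$ is the weight of the top exterior power of a Borel-stable subspace $L_\omega$ of dimension $j_\omega\le n/2$. For $Sp$ and $Spin$ this is an isotropic subspace of $V$. For $SL$ it is a subspace of $V$ or of $V^*$. For $\lambda=\sum\lambda_\omega\omega$, set

$$\deg\lambda=\sum\lambda_\omega\epsilon_\omega j_\omega,\qquad \ell(\lambda)=\sum\lambda_\omega\le\deg\lambda .$$

For a fixed partition and large $n$, the degree is the number of boxes.

**Theorem 1.** *Let $H$ be simple with centre $Z$, and let $E$ be an irreducible $H$-module. There is a constant $C=C(H,E)$ with the following property. For every classical group $G$, every homomorphism $H\to G$ with $\dim V/V^H\ge C$, and every dominant $\lambda$ with $\deg\lambda\ge C$,*

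$$\operatorname{Hom}_H(E,V_\lambda)\ne0\iff \operatorname{Hom}_Z(E,V_\lambda)\neq0 .$$

Neither hypothesis can be dropped. For the degree, take $\lambda=\omega_1$. For the other, take $H=SL_3$ and $V=\mathbb C^3\oplus(\text{trivial})$; no $S^kV$ contains the adjoint module.

**Theorem 2.** *For every simple $H$ there is an integer $k(H)\ge1$ such that the following hold for every homomorphism $H\to G$.*

*(a) If $G$ is simple and $V_{k\lambda}^H\ne0$ for some $k\ge1$, then $V_{k(H)\lambda}^H\ne0$.*

*(b) Suppose $G$ is semisimple and $\dim G/P>\dim H$ for all maximal parabolic subgroups $P$. Then $V_{k(H)\lambda}^H\neq0$ for all dominant $\lambda$. Moreover, every ample line bundle on $G/B$ has $H$-unstable locus of codimension at least $2$.*

The last assertion is property (M) of [TS], obtained here without a self-duality assumption.

In the setting of [ST1] we obtain sharp constants. Let $e,h,f$ be the principal triple, with $h$ dominant.

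**Theorem 3.** *Let $S=SL_2\to G$ be principal.*

*(a) If $G$ is semisimple with no factor of type $A_1$ or $B_2$, then $V_{4\lambda}^S\ne0$ for all dominant $\lambda$.*

*(b) Consider all pairs $(G,\lambda)$ such that $G$ is simple of Coxeter number at least $6$, $\lambda(h)$ is even, and $\deg\lambda\ge5$ if $G$ is classical. Then $V_\lambda^S\neq0$ for all but finitely many of these pairs.*

*None of the integers $4$, $6$, $5$ can be lowered.*

The finiteness in (b) is over all groups together. The parity condition is necessary.

**Corollary 4.** *Let $G$ be simple of Coxeter number at least $6$, and let $Y$ be the quotient of $G/B$ by $S$ for a GIT chamber. Then $\operatorname{Cl}(Y)\cong\{\lambda:\lambda(h)\text{ even}\}$. All but finitely many Weil divisor classes $\mathcal D$ in the pseudo-effective cone are effective, and $4\mathcal D$ is effective for all of them.*

We do not compute $C(H,E)$ or $k(H)$, and we do not list the exceptions in Theorem 3(b).

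The proof of Theorem 1 uses Laplace's method on a compact group, as in the work of Biane and Tate–Zelditch on powers of a fixed representation (see [TZ]). To make the method uniform in $G$ and in the embedding, we apply it to the matrix coefficient of a highest weight vector for a random Borel subgroup.

## 2. Preliminaries

In §§2–5, $H$ is simple, $D=\dim H$, $q=|Z|$, and $K\subset H$ is a maximal compact subgroup. The Killing form gives norms $|\cdot|$ on $\mathfrak k$ and on weights, and a metric on $K$. The irreducible $H$-modules are denoted $E_\nu$, and $\tau_\nu$ is the character of $E_\nu$ divided by its dimension. Positive constants $c,C$ depend only on $H$ and may change from line to line.

We use three standard facts.

**(F1)** With the Cartan product, $\bigoplus_\lambda V_\lambda$ is a finitely generated domain. Hence highest weights of submodules for a connected reductive subgroup add under this product. In particular, if $E\subset V_\lambda$ and $V_{\lambda'}^H\ne0$, then $E\subset V_{\lambda+\lambda'}$. The monoid $\{\lambda:V_\lambda^H\ne0\}$ is finitely generated (Brion–Knop; see [El]). If $\Sigma(\lambda)$ denotes the set of characters of $Z$ occurring in $V_\lambda$, then $\Sigma(\lambda+\lambda')=\Sigma(\lambda)+\Sigma(\lambda')$.

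**(F2)** Let $G$ be classical, and let $X\in\mathfrak g$ be semisimple with spectral radius $s$ on $V$. Its spectral radius on $V_\lambda$ is at most $s\deg\lambda$, and also at most $s\,\ell(\lambda)\operatorname{rank}_V(X)$. This follows from the weights of exterior powers and spin modules.

**(F3)** Any family of $q$ characters of $Z$ has a nonempty subfamily with sum zero.

**Lemma 2.1.** *If $|\nu_i|\le b$ for all $i$, then $\bigotimes_iE_{\nu_i}$ contains some $E_\nu$ with $|\nu|\le Cb$, whatever the number of factors.*

*Proof.* By [PRV], $E_\nu\otimes E_{\nu'}$ contains the irreducible module with extremal weight $\nu+w_0\nu'$. Since the root system is irreducible, $(\nu,w_0\nu')\le-c|\nu||\nu'|$ for dominant $\nu,\nu'$. Suppose $|\nu'|\le b$. If $|\nu|\ge b/2c$, then $|\nu+w_0\nu'|\le|\nu|$. Otherwise $|\nu+w_0\nu'|\le b+b/2c$. Now use induction on the number of factors. ∎

**Lemma 2.2.** *Let $\mu\ne0$, $M=|\mu|$, and $\varrho(g)=M\operatorname{dist}(g,Z)$ for $g\in K$. Then $\dim E_\mu\ge cM$ and $|\tau_\mu(g)|\le C/\varrho(g)$. For each $\delta>0$ there is $\kappa>0$, independent of $\mu$, such that $|\tau_\mu(g)|\le1-\kappa$ whenever $\varrho(g)\ge\delta$.*

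*Proof.* We may take $g$ in a maximal torus $T$. The roots embed $T/Z$ in a torus. So for some root $\alpha$ we have $\alpha(g)=e^{2i\theta}$ with $c\operatorname{dist}(g,Z)\le|\theta|\le\pi/2$.

Since $\max_w\langle w\mu,\alpha^\vee\rangle\ge cM$, the coroot $\alpha^\vee$ has at least $cM$ distinct eigenvalues on $E_\mu$. This gives the first assertion.

Let $E_\mu[i]$ be an eigenspace of $\alpha^\vee$. Cartan multiplication by one eigenvector for each eigenvalue embeds $E_\mu[i]$ into at least $cM$ different eigenspaces of $E_{2\mu}$. By Weyl's dimension formula,

$$cM\dim E_\mu[i]\le\dim E_{2\mu}\le2^D\dim E_\mu .$$

Decompose $E_\mu$ into irreducible modules, or strings, for the group generated by $T$ and the root $SL_2$ of $\alpha$. The number of strings is $\dim E_\mu[0]+\dim E_\mu[1]\le C_1\dim E_\mu/M$. On a string of length $l$, the trace of $g$ has modulus $|\sin l\theta/\sin\theta|$. This proves $|\tau_\mu|\le C/\varrho$.

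Suppose $M\ge4C_1$ and $\varrho(g)\ge\delta$. Strings of length $l\ge M/2C_1$ fill at least half of $E_\mu$. For these strings $l\ge2$ and $l|\theta|\ge c\delta$, so $|\sin l\theta/(l\sin\theta)|$ is bounded away from $1$. For the finitely many remaining $\mu$, use compactness and the fact that only $Z$ acts by scalars. ∎

## 3. Isotypic embeddings

In this section $G$ is classical, and $V$ is a direct sum of copies of one module $E_\mu$, with $M=|\mu|>0$. Thus $M\le Cn$, and $Z$ maps to the centre of $G$.

**Proposition 3.1.** *For every $R\ge0$ there is an integer $a=a(H,R)$ with the following property. Suppose $n\ge a$, $\deg\lambda\ge a$, $|\nu|\le RM$, and $Z$ acts on $E_\nu$ and $V_\lambda$ by the same character. Then $E_\nu\subset V_\lambda$.*

Choose a maximal compact subgroup $U\subset G$ containing the image of $K$, and a $U$-invariant Hermitian form on $V$. Let $p_\omega$ be the orthogonal projection onto $L_\omega$. When $L_\omega\subset V^*$, read $V^*$ for $V$ in everything concerning $\omega$.

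Write $\tau(A)=\operatorname{tr}(A)/n$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Consider the following set of operators on $V$, all of operator norm at most $1$:

$$\mathcal A=\{g:g\in K\}\cup\{X,\ X^*X: X\in\mathfrak k,\ M|X|\le1\}.$$

**Lemma 3.2.** *If $n$ is large in terms of $H$, the Borel subgroup of $G$ can be chosen so that, for all $A\in\mathcal A$ and all $\omega$, with $p=p_\omega$ and $j=j_\omega$,*

$$|\operatorname{tr}(pA)-j\tau(A)|\le\sqrt j\,n^{-1/4},\tag{1}$$

$$\frac1j\|pAp\|_2^2\le|\tau(A)|^2+\frac{3j}{2n}\big(\tau(A^*A)-|\tau(A)|^2\big)+n^{-1/4}.\tag{2}$$

*Proof.* Conjugate a fixed Borel subgroup by a Haar-random $u\in U$. By Schur's lemma, the mean of $\operatorname{tr}(pA)$ is $j\tau(A)$.

The map $\Pi:A\mapsto pAp$ is an orthogonal projection of rank $j^2$ on the multiplicity-free $U$-module $\operatorname{End}V$. Its mean acts on each irreducible summand $W$ by the scalar

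$$\gamma_W=\operatorname{tr}(\Pi\circ\operatorname{pr}_W)/\dim W.$$

On scalar matrices $\gamma_W=j/n$. We claim that $\gamma_W\le3j^2/2n^2$ on the other summands.

For $SL$ this follows from $\dim W=n^2-1$. In the other cases, let $\sigma$ be the adjoint operation for the bilinear form. Since $L_\omega$ is isotropic, $\sigma(p)$ is an orthogonal projection with image orthogonal to $L_\omega$. So $\sigma$ maps the image of $\Pi$ into its orthogonal complement, and $\operatorname{tr}\big(\Pi\frac{1\pm\sigma}2\big)=j^2/2$. Each nontrivial $W$ lies in an eigenspace of $\sigma$ and has dimension at least $\binom n2-1\ge n^2/3$. This proves the claim.

Consequently, the mean of the left side of (2) is at most the right side with the last term omitted.

We now use Gromov–Milman concentration [Me, Theorem 5.17]. On $SU(n)$, $SO(n)$ or the compact symplectic group, a function that is $\Lambda$-Lipschitz for $\|\cdot\|_2$ differs from its mean by more than $t$ with probability at most $Ce^{-cnt^2/\Lambda^2}$.

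Both $\operatorname{tr}(pA)$ and $\|pAp\|_2^2$ are $4\sqrt j$-Lipschitz functions of $u$. So each deviates from its mean by more than $\frac12\sqrt j\,n^{-1/4}$ with probability at most $Ce^{-c\sqrt n}$.

The set $\mathcal A$ has a $1/n$-net in operator norm with $O((Mn)^D)=O(n^{2D})$ points. There are fewer than $n$ fundamental weights. For large $n$, some $u$ therefore avoids all these deviations on the net. Passing from a net point to a nearby $A$ costs $O(j/n)$ in (1) and $O(1/n)$ in (2), which is within the remaining margin. ∎

*Proof of Proposition 3.1.* Put $N=\deg\lambda$. We first assume in addition that $\ell(\lambda)\le n^{1/4}$.

Use the Borel subgroup of Lemma 3.2. Let $v_\omega$ be a unit highest weight vector, and put $\phi_\omega(g)=\langle gv_\omega,v_\omega\rangle$. Then

$$\phi_\omega(g)^{1/\epsilon_\omega}=\det(p_\omega g\,p_\omega|_{L_\omega}).$$

The product $\phi=\prod\phi_\omega^{\lambda_\omega}$ is a matrix coefficient of $V_\lambda$. It suffices to prove that

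$$I=\int_K\phi(g)\overline{\tau_\nu(g)}\,dg\ne0 .$$

The integrand is invariant under translation by $Z$.

*Near the centre.* Let $X\in\mathfrak k$ with $\varrho=M|X|\le\frac12$. Since $X^*=-X$, expanding the trace of the logarithm gives

$$\log\det(pe^Xp|_{L_\omega})=\operatorname{tr}(pX)-\tfrac12\|(1-p)Xp\|_2^2+O(j\varrho^3).$$

We have $\tau(X)=0$. The Casimir eigenvalue on $E_\mu$ is at least $M^2$, so $\tau(X^*X)\ge\varrho^2/D$. By (1), (2), homogeneity and $j\le n/2$, for large $n$,

$$\|(1-p)Xp\|_2^2=\operatorname{tr}(pX^*X)-\|pXp\|_2^2\ge j\big(\tfrac14\tau(X^*X)-2n^{-1/4}\varrho^2\big)\ge \frac{j\varrho^2}{8D}.$$

By (1) and Cauchy–Schwarz,

$$\Big|\sum\lambda_\omega\epsilon_\omega\operatorname{tr}(p_\omega X)\Big|\le n^{-1/4}\sqrt{\ell(\lambda)N}\,\varrho\le n^{-1/8}\sqrt N\varrho .$$

Therefore

$$\log\phi(e^X)=i\beta(X)-\tfrac12Q(X)+O(N\varrho^3),\tag{3}$$

where $\beta$ is real, $|\beta(X)|\le n^{-1/8}\sqrt N\varrho$, and $N\varrho^2/8D\le Q(X)\le N\varrho^2$.

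Fix $\delta>0$, depending only on $H$, so small that $|\phi(e^X)|\le e^{-cN\varrho^2}$ for $\varrho\le\delta$. Since $M$ is bounded below, we may also assume that the balls of radius $\delta/M$ about the points of $Z$ are disjoint exponential charts.

Substitute $X=Y/(M\sqrt N)$, so that $\varrho=|Y|/\sqrt N$. The integrand is dominated by $e^{-c|Y|^2}$. Also $|\tau_\nu(e^X)-1|\le R\varrho$. By (3), on bounded sets of $Y$ the integrand equals $e^{-Q(X)/2}+o(1)$ as $n,N\to\infty$, uniformly in all other data. The Haar density tends to its value at the identity, and $Q(X)\le|Y|^2$. Hence, for $n,N$ large in terms of $H$ and $R$,

$$\operatorname{Re}\int_{\varrho(g)\le\delta}\phi\,\overline{\tau_\nu}\,dg\ \ge\ c\,M^{-D}N^{-D/2}.\tag{4}$$

*Away from the centre.* Let $\varrho=\varrho(g)\ge\delta$, and note that $\varrho\le Cn$. Let $s$ be the maximum of $\|p_\omega gp_\omega\|_2^2/j_\omega$ over those $\omega$ with $\lambda_\omega>0$. The arithmetic–geometric mean inequality for squared singular values gives $|\phi(g)|\le s^{N/2}$. By (2) and Lemma 2.2, for large $n$,

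$$s\le1-\tfrac14(1-|\tau_\mu(g)|^2)+n^{-1/4}\le1-c .$$

We claim that, for large $N$,

$$|\phi(g)|\le Ce^{-cN}(1+\varrho)^{-D-1}.\tag{5}$$

If $N\ge\frac12\sqrt n$, then $1+\varrho\le CN^2$, and (5) follows from $s\le1-c$. Otherwise all relevant $j_\omega$ are at most $\sqrt n$. Then (2) and Lemma 2.2 give

$$s\le C\varrho^{-2}+3n^{-1/4}\le C(1+\varrho)^{-1/4}.$$

Apply this bound to the factor $s^{4(D+1)}$ of $s^{N/2}$, and apply $s\le1-c$ to the rest. This proves (5).

By (5), the region $\varrho\ge\delta$ contributes $O(e^{-cN}M^{-D})$ to $I$. Comparison with (4) shows that $I\neq0$ once $n,N\ge a_0$, for some integer $a_0=a_0(H,R)$.

*Removing the assumption on $\ell(\lambda)$.* Let $n\ge((q+1)a_0)^4$ and $\deg\lambda\ge a_0$. We use induction on $\ell(\lambda)$. The case $\ell(\lambda)\le(q+1)a_0$ has been proved.

Otherwise, applying (F3) $a_0$ times gives a decomposition $\lambda=\lambda'+\lambda''$ into dominant weights, with $a_0\le\ell(\lambda'')\le qa_0$ and $Z$ acting trivially on $V_{\lambda''}$. Then $V_{\lambda''}^H\ne0$ by the case already proved. Since $\deg\lambda'\ge\ell(\lambda')\ge a_0$, induction gives $E_\nu\subset V_{\lambda'}$. Now apply (F1). ∎

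## 4. Proof of Theorem 1

Only the implication from right to left needs proof. Let $\chi$ be the central character of $E$. A *counterexample* is a homomorphism $H\to G$ together with a weight $\lambda$ such that $\chi\in\Sigma(\lambda)$ and $E\not\subset V_\lambda$. We must exclude a sequence of counterexamples with $\dim V/V^H\to\infty$ and $\deg\lambda\to\infty$. We suppress the sequence index and pass to subsequences freely.

Consider the nontrivial $H$-isotypic components $V^i$ of $V$. We attach a group $G_i$ to them as follows.

- If $G=SL(V)$, put $G_i=SL(V^i)$.
- In the other types, a self-dual component is nondegenerate. Put $G_i=Sp(V^i)$ or $Spin(V^i)$ accordingly.
- The remaining components occur in dual isotropic pairs. Keep one member $V^i$ of each pair and put $G_i=SL(V^i)$.

The homomorphism factors through $G^\flat=\prod G_i\to G$, and $Z$ maps to the centre of $G^\flat$. A *constituent* of $V_\lambda$ is an irreducible $G^\flat$-submodule $\bigotimes V^i_{\lambda_i}$. The group $Z$ acts on each constituent by a character.

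Let $n_i=\dim V^i$, let $\mu_i$ be the highest $H$-weight of $V^i$, and let $M=\max|\mu_i|$. We may number the components so that

$$n_1\to\infty,\qquad M=O(|\mu_1|).$$

Indeed, if $M\to\infty$, choose $|\mu_1|=M$ and use Lemma 2.2. If $M$ is bounded, there are boundedly many components, and we choose the largest.

**Lemma 4.1.** *Let $\ell(\lambda')$ be bounded, and let $\bigotimes V^i_{\lambda_i}$ be a constituent of $V_{\lambda'}$. Let $\xi$ be a dominant weight of $G_1$ with $\deg\xi\to\infty$. If $Z$ acts by $\chi$ on $V^1_\xi\otimes\bigotimes_{i>1}V^i_{\lambda_i}$, then this module eventually contains $E$.*

*Proof.* Choose $R_0$ so that every character of $Z$ is the central character of some $E_\nu$ with $|\nu|\le R_0\min_{\mu\ne0}|\mu|$. Put $a=a(H,R_0)$, which we may assume is at least $5$.

Each $V^i_{\lambda_i}$ contains some $E_\nu$ with $|\nu|=O(M)$, uniformly in $i$. There are three cases.

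- If $n_i\ge a$ and $\deg\lambda_i\ge a$, use Proposition 3.1.
- If $n_i\ge a$ and $\deg\lambda_i<a$, all $H$-weights of $V^i_{\lambda_i}$ have norm at most $aM$, by (F2).
- If $n_i<a$, elements of $\mathfrak g_i$ have rank at most $2a$ on $V$. By (F2) applied to $V_{\lambda'}$, all $H$-weights of $V^i_{\lambda_i}$ have norm at most $2a\,\ell(\lambda')M$.

By Lemma 2.1, $\bigotimes_{i>1}V^i_{\lambda_i}$ contains some $E_{\nu'}$ with $|\nu'|=O(M)$. Choose any $E_\nu\subset E\otimes E_{\nu'}^*$. Then $|\nu|=O(|\mu_1|)$, and $E_\nu$ has the same central character as $V^1_\xi$. By Proposition 3.1, eventually $E_\nu\subset V^1_\xi$. Finally, $E\subset E_\nu\otimes E_{\nu'}$. ∎

### Step 1: $\ell(\lambda)$ is bounded

Write $\lambda=\omega+\lambda^\circ$ with $\omega$ fundamental and $\deg\omega\to\infty$. Write $\chi=\chi'+\chi^\circ$ with $\chi'\in\Sigma(\omega)$ and $\chi^\circ\in\Sigma(\lambda^\circ)$.

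It suffices to find a constituent of $V_\omega$ with character $\chi'$ whose $G_1$-degree tends to infinity. Its Cartan product with a constituent of $V_{\lambda^\circ}$ of character $\chi^\circ$ then contains $E$, by Lemma 4.1.

Choose a maximal torus of $G$ containing the image of a maximal torus of $G^\flat$, and a weight basis of $V$ adapted to the components. Put $j=j_\omega$ and $d=\lfloor\min(j,n_1)/4\rfloor$, so that $d\to\infty$.

Choose $2d$ basis vectors in $V^1$, spanning an isotropic subspace if $V$ carries a bilinear form. Let $t\in\mathfrak g_1$ act by $+1$ on $d$ of them and by $-1$ on the other $d$. It acts by the opposite scalars on their dual basis vectors, if there is a form, and by $0$ on all other basis vectors.

If $\epsilon_\omega=1$, the weights of $V_\omega$ are those of $\Lambda^jV$, so they are given by $j$-element subsets of the basis. (Use $V^*$ if $L_\omega\subset V^*$.) If $\epsilon_\omega=\frac12$, they are the vectors $\frac12(\pm1,\dots,\pm1)$, with a parity condition in type D. Since $4d\le j\le n/2$, in either case there is a weight $\eta$ with $\eta(t)=d$.

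Let $\eta'$ be a weight of $V_\omega$ with $\eta'|_Z=\chi'$. We can pass from $\eta$ to $\eta'$ by a family of disjoint moves. Here a move exchanges one element of a subset, changes one sign in type B, or changes two signs in type D. Every subfamily of these moves also produces a weight of $V_\omega$.

By (F3), we can discard subfamilies having no effect on the restriction to $Z$ until fewer than $q$ moves remain. Each move changes the value on $t$ by at most $2$. We obtain a weight $\eta''$ with $\eta''|_Z=\chi'$ and $\eta''(t)\ge d-2q$.

So $t$ has an eigenvalue at least $d-2q$ on some constituent with character $\chi'$. By (F2), the $G_1$-degree of this constituent is at least $d-2q$, as required.

Thus, for every $E$ and $\ell_0$, the theorem holds for weights with $\ell(\lambda)\le\ell_0$, with some constant $C(H,E,\ell_0)$.

### Step 2: the general case

If $\deg\omega$ stays bounded, then eventually $\epsilon_\omega=1$ and we can choose $L_\omega$ inside $V^1$ or its dual. The $k$-th power of its Plücker vector shows:

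$(*)$ $V_{k\omega}$ has a constituent of $G_1$-degree $k\deg\omega$ on which every $G_i$ with $i>1$ acts trivially. If $q\mid k$, then $Z$ acts trivially on it.

Put $b=C(H,\mathbb C,q)$ and $k_0=q\,a(H,0)$. Call $\omega$ *large* if $\deg\omega\ge b$, and *small* otherwise. There are boundedly many small fundamental weights. By $(*)$ and Proposition 3.1, eventually $V_{k_0\omega}^H\ne0$ for all of them.

Using (F1), write

$$(\lambda,\chi)=\sum_s(\omega_s,\chi_s),$$

where the $\omega_s$ are fundamental, with repetitions allowed, and $\chi_s\in\Sigma(\omega_s)$. A *packet* is either a nonempty family of at most $q$ large terms whose characters sum to zero, or a family of $k_0$ identical small terms.

The characters in a packet sum to zero. The sum $\lambda''$ of its weights satisfies $V_{\lambda''}^H\neq0$, by Step 1 or by the choice of $k_0$. So, by (F1), deleting a packet from a counterexample leaves a counterexample. By (F3), a family containing no packet has bounded size.

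Suppose $\max_s\deg\omega_s\to\infty$. Keep one term of maximal degree and delete packets from the other terms as long as possible. This gives counterexamples with bounded $\ell$ and unbounded degree, contradicting Step 1.

Otherwise we may assume that the $\deg\omega_s$ are bounded. Then some term, with weight $\omega$ say, occurs at least $k$ times, where $q\mid k$ and $k\to\infty$. Keep $k$ copies of it and delete packets from the other terms. We obtain counterexamples $k\omega+\lambda'$ with $\ell(\lambda')$ bounded and $\chi\in\Sigma(\lambda')$.

Take the Cartan product of the constituent $(*)$ with a constituent of $V_{\lambda'}$ of character $\chi$. By Lemma 4.1 it eventually contains $E$. This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

(a) Let $C\ge5$ be an integer for which Theorem 1 holds with $E=\mathbb C$. First let $G$ be classical with $n\ge4C$.

If $\dim V/V^H\ge C$, Theorem 1 gives $V_{qC\lambda}^H\ne0$ for all $\lambda$. Otherwise $V=V'\oplus V^H$ with $\dim V'<n/4$. In that case $V_{2\omega}^H\ne0$ for every fundamental $\omega$, for the following reasons.

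- For $SL(V)$, we have $\Lambda^jV^H\neq0$ for $j\le n/2$, and likewise for the dual.
- For $Spin(V)$, the image of $H$ in $SO(V)$ lies in $SO_{\lfloor n/2\rfloor}\times SO_{\lceil n/2\rceil}$. Apply the Cartan–Helgason theorem for the split real form.
- For $Sp(V)$, put $\dim V'=2u$ and $\dim V^H=2v$. The $Sp(V')$-invariants in $V_{\omega_j}=\Lambda^jV-\Lambda^{j-2}V$ have dimension $\binom{2v}{j}-\binom{2v}{j-2u-2}$. This is positive because $j\le u+v\le2v$.

Only finitely many simple groups $G$ remain. Each receives finitely many homomorphisms from $H$ up to conjugacy. For each of these, the monoid $\{\lambda:V_\lambda^H\ne0\}$ is finitely generated, so it has a saturation factor by Gordan's lemma. Take $k(H)$ to be a common multiple of these factors and $2qC$.

(b) Let $\omega$ be fundamental, with maximal parabolic $P$. The ring $\mathcal R_\omega=\bigoplus_kV_{k\omega}^*$ is the Cox ring of $G/P$, so it is factorial. Since $H$ is connected and has no nontrivial characters, prime factors of invariants are invariant. Likewise, invariant rational functions are quotients of invariants. Rosenlicht's theorem then gives

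$$\dim\mathcal R_\omega^H\ge\dim G/P+1-\dim H.\tag{6}$$

The right side is at least $2$. So there are two non-proportional homogeneous prime invariants, and their common zero set has codimension at least $2$.

A point of $G/B$ avoiding the preimages of these sets for all $\omega$ is semistable for every ample line bundle, as one sees by multiplying invariants. This proves the codimension statement. Part (a), applied to the simple factors, and (F1) give the other statement. ∎

## 6. Proof of Theorem 3(a)

By (F1), we may assume that $G$ is simple and $\lambda=\omega$ is fundamental. The principal subgroups of $D_r$ and $E_6$ are principal in $B_{r-1}$ and $F_4$ respectively. By restricting highest weights, we may omit types $D_r$ and $E_6$.

Let $\widehat X\subset V_\omega$ be the cone over $X=G/P$. We need an invariant quartic that is not identically zero on $\widehat X$.

Let $F_m$ be the space of binary forms of degree $m=\omega(h)\ge2$. Let $\pi:V_\omega\to F_m$ be the equivariant projection onto the $S$-module generated by the highest weight vector.

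The map $\pi$ has no zero on $\widehat X\setminus0$. Otherwise $X\cap\mathbb P(\ker\pi)$ would contain a point fixed by the Borel subgroup of $S$. But the only such point of $X$ is the highest weight line, since $e$ is regular [Kos]. In particular $\pi|_{\widehat X}$ is finite. In type A this is the Wronski map; compare [EH].

Each of the following four conditions is sufficient. Here $W$ is the Weyl group of $G$.

**(I) Some $\eta\in W\omega$ has $\eta(h)=0$.** The extremal vector $v_\eta$ maps to a nonzero multiple of $(xy)^{m/2}$. The quadratic invariant $I_2$ of $F_m$ does not vanish there. Use $I_2^2$.

**(II) Some $\eta\in W\omega$ has $\eta(h)=1$ and $\langle\eta,\alpha^\vee\rangle=1$ for a simple root $\alpha$.** Then $\widehat X$ contains the plane spanned by $v_\eta$ and $v_{\eta-\alpha}$. So $\pi(\widehat X)$ contains $\Phi=x^ay^a(x+y)$, where $m=2a+1\ge3$.

The nonzero partial derivatives of $\Phi$ of order $2a$ are $a!(a+1)!$ times $y$, $x+y$ and $x$. Hence the transvectant $(\Phi,\Phi)_{2a}$ is a nonzero multiple of

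$$\binom{2a}a(x+y)^2-2\binom{2a}{a-1}xy=\binom{2a}{a}\Big(x^2+\frac2{a+1}xy+y^2\Big).$$

Its discriminant is a quartic invariant of $\Phi$, and it is nonzero.

**(III) $m\ge6$ is even and $\dim X=m-1$.** Then $\pi(\widehat X)$ is an irreducible hypersurface. If $I_2$ vanishes on it, it is the irreducible quadric $I_2=0$. By Hermite reciprocity, the quartic invariants of $F_m$ form a space of dimension $\#\{(a,b)\in\mathbb Z_{\ge0}^2:2a+3b=m\}\ge2$. One of them is therefore not divisible by $I_2$.

This covers the dominant short root of $B_r$ and $C_r$ for $r\ge3$, and of $F_4$ and $G_2$. There $m=2r,\ 4r-4,\ 16,\ 6$ respectively.

**(IV) $V_\omega=\mathfrak g$.** Write $e=\sum e_\alpha$ and $f=\sum\omega_\alpha(h)f_\alpha$, with sums over the simple roots. Take a long simple root $\alpha$, and normalize the invariant form by $(e_\alpha,f_\alpha)=1$. The nilpotent element $z=e_\alpha+h_\alpha-f_\alpha$ lies in $\widehat X$. The quadratic $S$-invariant $(z,h)^2+4(z,e)(z,f)$ takes the value $4-4\omega_\alpha(h)\neq0$ there.

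If $\omega$ is minuscule, we can descend from $\omega$ to $w_0\omega$ by simple reflections, each lowering the value on $h$ by $2$. So (I) or (II) holds. It remains to treat the fundamental weights that are neither minuscule nor roots.

**Type $B_r$, $3\le j<r$.** The values of $W\omega_j$ on $h/2$ are the signed sums of $j$ distinct elements of $\{1,\dots,r\}$. For $j=3,4,5,6$, use the zero sums

$$1+2-3,\quad 1-2-3+4,\quad 1-2+3+4-6,\quad 1+2+3-4+5-7 .$$

Appending four consecutive numbers with signs $+--+$ passes from $j$ to $j+4$. Only numbers up to $j+1$ are needed for $\omega_j$, so (I) holds.

**Type $C_r$, $3\le j\le r$.** The values on $h$ are the signed sums of $j$ distinct elements of $\{1,3,\dots,2r-1\}$.

For even $j$, start from $1-3-5+7$ or $1+3+5-7+9-11$, and append blocks of four consecutive odd numbers as before. This gives (I).

For odd $j\ge5$, start from $1+(3-5-7+9)$ or $1+(3+5+7+9-11-13)$. This gives (II) with the long simple root. For $j=3<r$, the sum $3+5-7$ gives (II) with $\alpha=\varepsilon_{r-1}-\varepsilon_r$.

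For $j=r=3$, we have $V_\omega=F_9\oplus F_3$. Projection to $F_3$ defines a binary cubic whose coefficients are linearly independent elements of degree one in the factorial ring $\mathcal R_\omega$. If its discriminant were zero, Gauss's lemma would factor it as $l^2l'$ over $\mathcal R_\omega$. By degree, $l$ would have constant coefficients. This contradicts the linear independence.

**Type $F_4$.** In Bourbaki's coordinates, $h/2=(8,3,2,1)$. The weights $(-1,2,1,0)\in W\omega_2$ and $\frac12(-1,3,-1,1)\in W\omega_3$ satisfy (I).

**Type $E_8$.** In Bourbaki's coordinates, $h/2=(0,1,2,3,4,5,6,23)$. The following $W(D_8)$-conjugates of $\omega_1,\dots,\omega_7$ satisfy (I). Exponents denote repetition.

$$(2,0^7),\quad \tfrac12(-1,-1,-1,-1,1,-1,5,-1),\quad \tfrac12(-1,1,7,1,1,-1,1,-1),$$

$$(5,1,-1,1,1,0,-1,0),\quad(4,1,-1,-1,1,0^3),\quad(3,1,1,-1,0^4),\quad(1,2,-1,0^5).$$

**Type $E_7$.** Work in $\mathbb R^8/\mathbb R(1^8)$. Take $\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1$ to be $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_6-\varepsilon_7$, and take $\alpha_2=\frac12((-1)^4,1^4)$. Then

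$$h/2=(6,5,4,3,2,1,0,17)-\tfrac{19}4(1^8).$$

In each row below, $\eta$ is a permutation of the first entry.

| Element of the orbit | $\eta$ | Condition |
|---|---|---|
| $\omega_2-\alpha_2=(1^4,0^3,2)$ | $(0,0,2,1,0,1,1,1)$ | (II), with $\alpha_5$ |
| $\omega_3=(0^5,-1,-1,2)$ | $(0^4,-1,2,-1,0)$ | (I) |
| $\omega_4=(0^4,-1,-1,-1,3)$ | $(0,-1,0,0,3,-1,-1,0)$ | (I) |
| $\omega_5=(1^3,0^4,3)$ | $(3,1,1,0,1,0^3)$ | (II), with $\alpha_3$ |
| $\omega_6=(1,1,0^5,2)$ | $(0^5,2,1,1)$ | (I) |

This proves Theorem 3(a). ∎

## 7. Proofs of Theorem 3(b) and Corollary 4

Let $G$ be simple of Coxeter number at least $6$. Equivalently, $G$ is not of type $A_1,\dots,A_4$ or $B_2$. The element $-1\in S$ acts on $V_\lambda$ by $(-1)^{\lambda(h)}$.

### A fixed group

**Lemma 7.1.** *For each maximal parabolic $P$, a general point of $X=G/P$ has stabilizer $\{\pm1\}$ in $S$.*

*Proof.* Let $t\ne\pm1$ lie in the maximal torus of $S$. It acts on the root space of $\alpha$ by $\zeta^{\operatorname{ht}\alpha}$, where $\zeta$ has order $o\in[2,\infty]$. We show that $X^t$ has codimension at least $3$.

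Each component of $X^t$ contains a point $[v_\eta]$ with $\eta\in W\omega$. Its codimension is the number of positive roots $\alpha$ with $(\alpha,\eta)\ne0$ and $\zeta^{\operatorname{ht}\alpha}\ne1$. Call these roots *good*. Let $J$ be the set of simple roots not orthogonal to $\eta$. They are all good, so we may assume $|J|\le2$.

If $|J|=1$, a chain from this simple root to the highest root gives roots of heights $1,\dots,5$ not orthogonal to $\eta$. At least three of them are good.

If $J=\{\alpha,\beta\}$, we need one more good root. In $G_2$, at most one of the four non-simple positive roots is orthogonal to $\eta$, and at most two have height divisible by $o$. In rank at least $3$ with $o\ge3$, an edge of the Dynkin diagram leaving $J$ gives a good root of height $2$.

Finally, let the rank be at least $3$ and $o=2$. Suppose that no root of height $3$ is good. Then every connected three-vertex subdiagram contains both or neither of $\alpha,\beta$. Hence $(\alpha,\eta)=-(\beta,\eta)$. Moreover, the diagram either has three vertices or is a four-vertex path with $\alpha,\beta$ in the middle.

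So the type is $B_3,C_3,B_4,C_4$ or $F_4$, and $J$ meets the double edge. The root $\gamma_{\rm long}+2\gamma_{\rm short}$ on that edge is then good, a contradiction.

Only finitely many sets $X^t$ occur, and each is stable under the torus of $S$. So the union of the sets $S\cdot X^t$ has codimension at least $1$. A non-semisimple element of $S$ fixes only one point of $X$, and this point lies on the closed orbit. ∎

Let $\varphi\in\mathcal R_\omega$ be a nonzero invariant of degree $4$, and let $X_\varphi$ be the affine open set where it does not vanish. By (6), $X_\varphi/\!/S$ has positive dimension.

Points of $X$ with infinite stabilizer form finitely many orbits, because $h$ and $e$ have finitely many zeros on $X$. So all orbits in a general fibre of $X_\varphi\to X_\varphi/\!/S$ are three-dimensional, and hence closed. By Lemma 7.1, $X_\varphi$ contains a closed orbit $O\cong S/\{\pm1\}$.

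Let $\mu$ be dominant with $\mu(h)$ even. The direct image of the corresponding line bundle on $G/B$ is a nonzero vector bundle $\mathcal V$ on $X$, and $H^0(X,\mathcal V(k))=V_{\mu+k\omega}^*$ for $k\ge0$.

Since $-1$ acts trivially, $\mathcal V|_O$ has a nonzero invariant section. It extends to an invariant section on $X_\varphi$, by affineness and reductivity. Multiplying by a power of $\varphi$ gives

$$V_{\mu+4k\omega}^S\ne0\quad\text{for all large }k.$$

Every dominant $\lambda$ with $\lambda(h)$ even has the form $\mu+4\sum k_\omega\omega$, where $k_\omega\ge0$ and the coefficients of $\mu$ lie in $\{0,1,2,3\}$. Outside a finite set of $\lambda$, some $k_\omega$ is large. Then $V_\lambda^S\ne0$ by Theorem 3(a) and (F1). So each group contributes finitely many exceptions.

### Unbounded rank

Suppose there are infinitely many exceptions in total. Then there is a sequence of them with $G$ classical and rank tending to infinity. Since $\dim V^S\le1$, Theorem 1 shows that their degrees are bounded.

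Passing to a subsequence, the classical type is fixed and $\lambda$ is given by a fixed partition, or a fixed pair of partitions in type A. Let $k=\deg\lambda\ge5$ be the total size.

As an $S$-module, $V=F_{d-1}$, except in type D, where $V=F_{d-1}\oplus\mathbb C$ with $d$ odd. Here $d\to\infty$. Put $\psi(\theta)=\sin d\theta/\sin\theta$.

We use the universal character formulas [KoT, Ko]. For large rank, they express the character of $V_\lambda$ as a fixed polynomial in the power sums $\operatorname{tr}_V(g^{\pm a})$. Its top-degree part is the Schur function of the partition, or the product of the two Schur functions in type A. So at $e^{i\theta h}$ the character is a positive multiple of $\psi(\theta)^k$, plus a fixed linear combination of products

$$\psi(a_1\theta)\cdots\psi(a_s\theta),\qquad a_i\ge1,\quad\sum a_i\le k,\quad s\le k-1.\tag{7}$$

The dimension of $V_\lambda^S$ is the integral of the character against $\frac2\pi\sin^2\theta\,d\theta$ over $[0,\pi]$. Since $k(d-1)\equiv\lambda(h)\equiv0\pmod 2$, the function $\psi^k$ is symmetric about $\pi/2$. Dominated convergence gives

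$$\int_0^\pi\psi^k\sin^2\theta\,d\theta\sim2d^{k-3}\int_0^\infty t^{2-k}\sin^kt\,dt .$$

The last integral is positive. For odd $k$, its contributions over successive intervals of length $\pi$ alternate in sign and decrease in size.

Now consider a product (7). Within distance $\pi/2k$ of $0$ or $\pi$, it is $O(\min(d,1/\vartheta)^{k-1})$, where $\vartheta$ is the distance to that endpoint. These intervals contribute $O(d^{k-4})$.

Elsewhere, the factors with $a_i=1$ are bounded, and there are at most $\lfloor k/2\rfloor$ other factors. Each of these is bounded by $d$ and has $L^1$-norm $O(\log d)$. This region contributes $O(d^{\lfloor k/2\rfloor-1}\log d)$, which is $o(d^{k-3})$ because $k\ge5$.

Hence $V_\lambda^S\ne0$ for large $d$. This contradiction proves Theorem 3(b).

### Sharpness

*The factor $4$.* A binary form of odd degree has no invariant of degree $1$, $2$ or $3$. Take $G=SL_{2r}$ with $r\ge2$, and $\lambda=\omega_1$.

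*The degree $5$.* Since $F_{n-1}^{\otimes2}$ is multiplicity-free, the Klein four-group acts trivially on $(F_{n-1}^{\otimes4})^S$. It acts nontrivially on the Specht module of shape $(3,1)$. So the degree-four module $V_{2\omega_1+\omega_2}$ of $SL_n$ has no $S$-invariant for any $n\ge5$.

*The Coxeter number $6$.* Each excluded type has infinitely many exceptions with $\lambda(h)$ even. This is clear for $A_1$. For $A_2$, use $S^kF_2$ with $k$ odd. For $A_3$ and $B_2=C_2$, use $S^kF_3$ with $k\equiv2\pmod4$.

For $A_4$ and $k\ge2$, Pieri's rule gives

$$V_{k\omega_1+\omega_3}=S^kF_4\otimes(F_6+F_2)-S^{k-1}F_4\otimes F_4+S^{k-2}F_4 .$$

By the classical covariant theory of the binary quartic, the multiplicity series of $F_0,F_2,F_4,F_6$ in $\bigoplus S^kF_4$ are $1,\ 0,\ t+t^2,\ t^3$, each divided by $(1-t^2)(1-t^3)$. Since $t^3-t(t+t^2)+t^2=0$, none of these modules has an invariant. This completes the proof of Theorem 3. ∎

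### Proof of Corollary 4

By Theorem 2(b), the unstable locus has codimension at least $2$.

For $t$ as in Lemma 7.1, the codimension of $(G/B)^t$ is the number of positive roots with $\zeta^{\operatorname{ht}\alpha}\ne1$. These include all simple roots and at least two roots with heights in $\{2,3,4,5\}$. So this codimension is at least $4$.

Therefore $PGL_2=S/\{\pm1\}$ acts freely on an open subset of the stable locus whose complement in $G/B$ has codimension at least $2$. By Luna's slice theorem, this subset is a principal bundle over a smooth open subset of $Y$. The complement of the latter also has codimension at least $2$, because the quotient is geometric. Hence

$$\operatorname{Cl}(Y)=\operatorname{Pic}^{PGL_2}(G/B)=\{\lambda:\lambda(h)\text{ even}\}.$$

The sections of the class $\lambda$ are $(V_\lambda^*)^S$ if $\lambda$ is dominant, and zero otherwise. Now apply Theorem 3(a) and the finiteness proved above for a fixed group. ∎

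**Remark.** The codimension assertion of [ST1, Theorem B(ii)] requires type $A_3$ to be excluded as well. For $SL_4$ and $\lambda=6\omega_1+\omega_2+\omega_3$, we have $(s_2s_1\lambda)(h)=-1$, so [ST1, Theorem A] gives an unstable divisor. Our proofs do not use that assertion, and Theorem 3(a) includes $A_3$.
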